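\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\Sg{\Sigma}
\def\ga{\gamma}
\def\om{\omega}
\def\lm{\lambda}
\def\Lm{\Lambda}
\def\sg{\sigma}
\def\var{\varepsilon}
\def\vr{\varrho}
\def\ind{{\rm ind}}
\def\Hs{\mathcal{H}_b^{s,*}(2n)}
\def\Jb{{}^{\#}\tilde{\mathcal{J}}_b(\Sigma)}
\def\hb{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title{Seifert conjecture in the even dynamically convex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sg$ be a $C^2$ compact star-shaped hypersurface in $\R^{2n}$ with $N\Sg=\Sg=-\Sg$, where $N={\rm diag}(-I_n,I_n)$. Without any convexity or nondegeneracy assumption, we prove that the number of geometrically distinct brake orbits on $\Sg$ is at least the infimum of the Maslov-type indices of the symmetric brake orbits. This gives Seifert's bound $n$ when $\Sg$ is dynamically convex. It also gives the bound $n$ for even star-shaped potential wells which are strictly convex only in the mean along their symmetric brake orbits. We further show that on any such $\Sg$, more than $n$ nondegenerate symmetric brake orbits force infinitely many brake orbits.
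\end{abstract}

\noindent{\bf Key words:} Brake orbit, Seifert conjecture, Star-shaped symmetric, Dynamical convexity, Maslov-type index, Smith inequality

\section{Introduction}

Let $n\ge2$. On $\R^{2n}$ we use the matrices
$$J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},\qquad N=\begin{pmatrix}-I_n&0\\0&I_n\end{pmatrix}$$
and the symplectic form $\om_0(x,y)=\langle Jx,y\rangle$. The eigenspaces $L_0=\{0\}\times\R^n$ and $L_1=\R^n\times\{0\}$ of $N$ are Lagrangian.

\head{Definition 1.1.} {\it $\Hs$ is the set of compact $C^2$ hypersurfaces $\Sg\subset\R^{2n}\setminus\{0\}$ which meet each ray from the origin once and transversally, and satisfy $N\Sg=\Sg=-\Sg$.}
\medskip

For $\Sg\in\Hs$ let $H$ be the function homogeneous of degree two with $H^{-1}(1)=\Sg$. It is $C^2$ away from $0$ and its gradient is Lipschitz. A {\it closed characteristic} is a solution $(\tau,x)$, $\tau>0$, of
\begin{equation}
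\dot x=JH'(x),\qquad H(x)=1,\qquad x(t+\tau)=x(t).
\end{equation}
It is {\it prime} if $\tau$ is the minimal period. We often write $x$ for $(\tau,x)$, and $x^m$ for the iterate $(m\tau,x)$. A closed characteristic is a {\it brake orbit} if $x(-t)=Nx(t)$, and a {\it symmetric brake orbit} if moreover
\begin{equation}
x(t+\tau/2)=-x(t).
\end{equation}
Thus the symmetric brake orbits are the odd iterates of the prime brake orbits with $x(\R)=-x(\R)$. Orbits with different images are {\it geometrically distinct}, and $\Jb$ is the number of geometrically distinct brake orbits.

Let $\ga_x:[0,\tau]\to{\rm Sp}(2n)$ be the fundamental solution of $\dot\xi=JH''(x)\xi$, and let $M=\ga_x(\tau)$. We use the $\om$-index $i_\om(\ga_x)$, the Maslov-type index $i(x)=i_1(\ga_x)$ and the splitting numbers $S_M^\pm(\om)$ of \cite{Long}. Put
\begin{equation}\label{rho}
\vr(x)=i(x)+S_M^+(1)-1=\lim_{\theta\to0^+}i_{e^{\sqrt{-1}\theta}}(\ga_x)-1 .
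\end{equation}
The matrix $M$ is the identity on the symplectic plane spanned by $x(0)$ and $\dot x(0)$. Hence $S_M^+(1)\ge1$ and
\begin{equation}\label{rhoi}
\vr(x)\ge i(x).
\end{equation}
Our main result reads as follows.

\head{Theorem 1.1.} {\it Every $\Sg\in\Hs$ satisfies
$$\Jb\ \ge\ \inf\{\vr(x)\mid x\ \mbox{is a symmetric brake orbit on}\ \Sg\}.$$
In particular, if $i(x)\ge n$ for every symmetric brake orbit $x$, then $\Jb\ge n$.}

\head{Remark 1.1.} Nothing is assumed about the asymmetric brake orbits or the other closed characteristics. Their indices and mean indices may be negative, and any orbit may be degenerate. On an ellipsoid with pairwise incommensurable frequencies both sides of the inequality equal $n$.

\subsection{Seifert conjecture}

In 1948 Seifert \cite{Sei} considered analytic Hamiltonians $\frac12A(q)p\cdot p+V(q)$ at a regular energy $h$ for which $\{V\le h\}$ is homeomorphic to a closed $n$-ball. He found one brake orbit and suggested that there are always $n$. The corresponding conjecture for star-shaped hypersurfaces (see \cite{KKK,GL1}) is that
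\begin{equation}\label{conj}
\Jb\ge n\qquad\mbox{whenever}\quad N\Sg=\Sg .
\end{equation}
The ellipsoids of Remark 1.1 show that no larger bound is possible.

\subsection{Some related results}

Rabinowitz \cite{Rab} found one brake orbit on every reversible star-shaped hypersurface, and Szulkin \cite{Sz} proved (\ref{conj}) under a pinching condition. For strictly convex $\Sg\in\Hs$, Long, Zhang and Zhu \cite{LZZ} obtained two brake orbits. C.~Liu and Zhang raised this to $[n/2]+1$ in \cite{LZ1} and to $n$ in \cite{LZ2}. The last result is our starting point. For mechanical systems, a proof of Seifert's conjecture by orthogonal geodesic chords has been announced by Giamb\`o, Giannoni and Piccione \cite{GGP}.

Two index conditions have been used in place of convexity. Following \cite{HWZ}, $\Sg$ is {\it dynamically convex} if $i(x)\ge n$ for all closed characteristics, that is, if all lower Conley--Zehnder indices are at least $n+1$. Under this condition Frauenfelder and Kang \cite{FK} settled the case $n=2$, and Z.~Liu and Zhang \cite{LZ3} obtained multiplicity results for $\Sg\in\Hs$. As far as we know, the bound $n$ was open in this class for $n\ge3$.

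The second condition is the {\it real dynamical convexity} of Kim, Kim and Kwon \cite{KKK}. The index of a brake orbit is a sum
\begin{equation}\label{split}
i(x)=i_{L_0}(x)+i_{L_1}(x)+n,
\end{equation}
where $i_{L_j}(x)$ is the $L_j$-index of $\ga_x|_{[0,\tau/2]}$ (see \cite{LZ1}). Real dynamical convexity asks that $i_{L_0}(x)\ge0$ and $i_{L_1}(x)\ge0$ separately, for all brake orbits. For nondegenerate hypersurfaces it is used in \cite{KKK,LX,GL2}. The result closest to ours is due to Gao and Li \cite{GL1}, who proved $\Jb\ge n$ for all smooth real dynamically convex $\Sg\in\Hs$. Without the central symmetry they obtained three brake orbits for $n\ge3$ in \cite{GL2}.

Theorem 1.1 contains the lower bounds of \cite{LZ2} and \cite{GL1}. It needs only the sum (\ref{split}), it needs it only on the symmetric orbits, and it still gives a bound when these have index less than $n$.

\subsection{Consequences of Theorem 1.1 and further results}

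\head{Corollary 1.1.} {\it If $\Sg\in\Hs$ is dynamically convex, then $\Jb\ge n$. If moreover $\Jb<+\infty$, then $\Sg$ carries $n$ symmetric brake orbits with pairwise incommensurable periods.}
\medskip

This applies, for example, when $\Sg$ is the image of a strictly convex hypersurface under a symplectomorphism of $\R^{2n}$, which need not respect either symmetry.

\head{Corollary 1.2.} {\it Let $V\in C^2(\R^n,\R)$ be even. Suppose that $\{V\le h\}$ is compact and nonempty, and that $V'(q)\cdot q>0$ whenever $V(q)=h$. Suppose that along every symmetric brake orbit $(\tau,q)$ of
\begin{equation}\label{mech}
\ddot q+V'(q)=0,\qquad \tfrac12|\dot q|^2+V(q)=h,
\end{equation}
the matrix $\int_0^\tau V''(q(t))\,dt$ has at least $k$ positive eigenvalues. Then (\ref{mech}) has at least $k$ geometrically distinct brake orbits.}
\medskip

The last hypothesis holds if $V''$ is positive definite on a fixed $k$-dimensional subspace. For $k=n$ it replaces the pointwise convexity in Corollary 1.2 of \cite{LZ2} by convexity in the mean.

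There is also a bound in the other direction, with no index condition. Put $\nu_{L_0}(x)=\dim(\ga_x(\tau/2)L_0\cap L_0)$, which is at least $1$. We call a prime symmetric brake orbit $x$ {\it nondegenerate} if $\nu_{L_0}(x^m)=1$ for all odd $m$.

\head{Theorem 1.2.} {\it If $\Sg\in\Hs$ carries more than $n$ geometrically distinct nondegenerate symmetric brake orbits, then $\Jb=+\infty$. The same conclusion holds if $\vr(x)>n$ for every symmetric brake orbit $x$.}
\medskip

Both theorems come from the following statement.

\head{Theorem 1.3.} {\it Let $\Sg\in\Hs$ and $\Jb<+\infty$. Then there is a symmetric brake orbit $x$ such that

(i) $\Sg$ carries at least $\vr(x)$ prime symmetric brake orbits with pairwise incommensurable periods;

(ii) $\Sg$ carries at most $\vr(x)$ geometrically distinct nondegenerate symmetric brake orbits;

(iii) $0\le\vr(x)\le n$.}

\head{Remark 1.2.} We neither prove nor disprove (\ref{conj}) for all $\Sg\in\Hs$. The case left open is $\vr(x)<n$ in Theorem 1.3. It has a noncompact model. If $1\le k<n$ and the numbers $\alpha_j>0$ are pairwise incommensurable, the hypersurface
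$$\sum_{j\le k}\alpha_j(p_j^2+q_j^2)+\sum_{j>k}(q_j^2-p_j^2)=1$$
has both symmetries, meets $L_0$ in a sphere, and carries exactly $k$ brake orbits.
\medskip

We study the sublevel sets of a reduced action functional in a real projective space, as in Givental's nonlinear Maslov index \cite{Giv}. The shift by half a period acts on these sets. Its fixed set consists of the doubly covered loops and the antiperiodic loops. The part of the cohomology which does not come from the projective space is bounded (Section 3), and it cannot decrease when the period is doubled. So the Smith inequality is an equality for most periods (Section 4). At such periods the minimax values are determined by the symmetric orbits alone. We count these values between two iterates $x^{m-r}$ and $x^{m+r}$ of one orbit (Section 5). Since the same orbit occurs at both ends, only the sum (\ref{split}) enters.

The idea of combining a Smith inequality with a bound on the lifetime of homology classes is due to Shelukhin \cite{Sh}. Allais \cite{Al} gave a version by generating functions on projective spaces, and \c{C}ineli, Ginzburg and G\"urel \cite{CGG} applied the idea to Reeb flows. The doubling inequality for brake orbits appears in Floer theory in \cite{GL1}. In \cite{CGG,GL1} an index condition forces the filtered homology to have rank one. We have no such information here, and use the antiperiodic part of the fixed set instead.

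Throughout, $\N$ is the set of positive integers and cohomology has coefficients in $\F=\Z/2\Z$. Densities of subsets of $(0,+\infty)$ are asymptotic densities for Lebesgue measure.

\section{Index iteration and the finite dimensional reduction}

Let $(\tau,x)$ be a brake orbit, $M=\ga_x(\tau)$ and $\hat i(x)=\lim i(x^m)/m$. Let $\Theta$ be the set of $\theta\in(0,1)$ for which $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue of $M$. Put $s_\theta=S_M^-(e^{2\pi\sqrt{-1}\theta})$ and $C(M)=\sum_{\theta\in\Theta}s_\theta$. We recall three known facts.

\head{Lemma 2.1.} {\it (i) {\rm(\cite[Chapter 9]{Long}, \cite{LoZ})} For $m\in\N$,
\begin{gather*}
i(x^m)=m\big(i(x)+S_M^+(1)-C(M)\big)+2\sum_{\theta\in\Theta}\lceil m\theta\rceil s_\theta-S_M^+(1)-C(M),\\
S^+_{M^m}(1)=S_M^+(1)+\sum_{\theta\in\Theta,\ m\theta\in\Z}s_\theta .
\end{gather*}

(ii) {\rm(\cite[Theorem 1.3]{LZ1} and Bott's formula)} For odd $m$,
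$$2\big(i_{L_0}(x^m)-i_{L_0}(x)\big)=i(x^m)-i(x).$$

(iii) {\rm(\cite[Lemma 2.1]{GL2}, in our normalization)} For even $m$,
$$\tfrac m2\,\hat i(x)-n\le i_{L_0}(x^m)\le i_{L_0}(x^m)+\nu_{L_0}(x^m)\le\tfrac m2\,\hat i(x).$$}

Part (iii) is used only for the inequality $\vr(x)\le n$ in Theorem 1.3. The next lemma is a form of the index jump of Long and Zhu \cite{LoZ}, with no condition on the mean index.

\head{Lemma 2.2.} {\it Let $r\in\N$ be odd and let $m>r$ be even. Suppose that $m\theta\in\Z$ for the rational $\theta\in\Theta$, and that ${\rm dist}(m\theta,\Z)<{\rm dist}(r\theta,\Z)$ for the irrational $\theta\in\Theta$. Then}
\begin{equation}\label{jump}
i_{L_0}(x^{m+r})-i_{L_0}(x^{m-r})=\vr(x^r)+1 .
\end{equation}

{\bf Proof.} We have $\lceil(m+r)\theta\rceil-\lceil(m-r)\theta\rceil=\lceil r\theta\rceil-\lceil-r\theta\rceil$. This equals $2\lceil r\theta\rceil$ if $r\theta\in\Z$, and $2\lceil r\theta\rceil-1$ otherwise. Lemma 2.1(i) therefore gives
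$$i(x^{m+r})-i(x^{m-r})=2i(x^r)+2S^+_{M^r}(1).$$
Now apply Lemma 2.1(ii).\hb

We turn to the variational setting. It is needed on products $\R^{2d}$ of copies of $\R^{2n}$, where $J,N,L_0,L_1$ are taken factor by factor. Let $E$ be the space of $2\pi$-periodic $L^2$ loops with $y(-s)=Ny(s)$. Its elements are
$$y(s)=\sum_{k\in\Z}e^{ksJ}\xi_k,\qquad \xi_k\in L_0,\qquad \|y\|^2=\frac1\pi\int_0^\pi|y|^2ds=\sum_k|\xi_k|^2 .$$
The operator $A=-J\frac d{ds}$ multiplies the $k$-th mode by $k$. Let $E_K$ be the sum of the modes $|k|\le K$.

Consider Hamiltonians $G(s,x)$, $0\le s\le\pi$, which are piecewise constant in $s$, even and homogeneous of degree two in $x$, and whose gradient $G'$ has Lipschitz constant less than $K$. Put
$$\Phi_G(y)=\frac12(Ay,y)-\frac1\pi\int_0^\pi G(s,y)\,ds .$$
This functional is strictly convex in the modes $k>K$ and strictly concave in the modes $k<-K$. The saddle point reduction \cite{AZ} gives for each $z\in E_K$ a unique $\eta(z)\perp E_K$ with $\nabla\Phi_G(z+\eta(z))\in E_K$. The function
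$$F_G(z)=\Phi_G(z+\eta(z))=\min_{\eta^+}\max_{\eta^-}\Phi_G(z+\eta^++\eta^-)$$
is $C^{1,1}$, even and homogeneous of degree two. Here $\eta^+$ and $\eta^-$ range over the modes $k>K$ and $k<-K$. If $G\le\tilde G$, then $F_G\ge F_{\tilde G}$. The critical points of $F_G$ correspond to the solutions of
$$\dot y=JG'(s,y),\qquad y(0),\,y(\pi)\in L_0 .$$
We call $G$ {\it regular} if $y=0$ is the only solution.

From now until the end of the proof of Theorem 1.3 we assume $\Jb<+\infty$. Let
$$(2\pi a_j,x_j),\qquad 1\le j\le p,$$
be the prime brake orbits. Each image is listed twice, once for each of its two points in $L_0$. Put $S=\bigcup_ja_j\Z$. For $t>0$ the Hamiltonian $tH$ is regular exactly when $t\notin S$, and then we call $t$ regular. Fix an even $D\in\N$ divisible by the order of every root of unity which is an eigenvalue of some $M_j=\ga_{x_j}(2\pi a_j)$.

Let $\Lm$ be the Lipschitz constant of $H'$. For $0<t<K/\Lm$ write $\Phi_t=\Phi_{tH}$ and $F_t=F_{tH}$. The involution $\sg y(s)=y(s+\pi)$ preserves both functions. Its eigenspaces in $E_K$ are the sums $E_K^{\rm ev}$ and $E_K^{\rm odd}$ of the even and of the odd modes. In the real projective space $P(E_K)$ we put
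$$X(t,K)=\{[z]\mid F_t(z)\le0\},\qquad Y(t,K)=X(t,K)\cap P(E_K^{\rm odd}).$$
For regular $t$ these are compact manifolds with boundary. The map $y\mapsto y(2\,\cdot)$ identifies the other part of the fixed set, so for even $K$
\begin{equation}\label{fix}
X(t,K)^\sg=X(t/2,K/2)\sqcup Y(t,K).
\end{equation}

For $z\ne0$ we have $\partial_tF_t(z)=-\frac1\pi\int_0^\pi H(z+\eta(z))ds<0$. Hence the equation $F_{f([z])}(z)=0$ defines a $C^1$ function $f$ on the region swept out by the boundaries of the sets $X(t,K)$, and these sets play the role of its sublevel sets. The critical points of $f$ are given by the loops $x_j(ma_js)$. We denote them by $[x_j^m]$, so that $f([x_j^m])=ma_j$. Such a point lies in $P(E_K^{\rm odd})$ exactly when $x_j$ is symmetric and $m$ is odd. The two parametrizations $\pm x_j$ of a symmetric orbit give the same point.

The map $y\mapsto H'(y)$ is $C^1$ from $W^{1,2}$ to $L^2$ near any loop which avoids $0$. So by the implicit function theorem $f$ is $C^2$ near its critical points. Its Hessian there is a positive multiple of that of $F_t$, taken modulo the radial direction. By the index theorem for the $L_0$-index \cite{Liu1,Liu2}, the nullity of $f$ at $[x_j^m]$ is $\nu_{L_0}(x_j^m)-1$ and the Morse index is
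\begin{equation}\label{ind}
\ind(x_j^m)=i_{L_0}(x_j^m)+n(K+1).
\end{equation}

Let $C^*(x_j^m)$ be the cohomological critical group of $f$ at $[x_j^m]$. At a fixed point of $\sg$, let $C_\sg^*(x_j^m)$ be its Borel equivariant version, a module over $H_\sg^*({\rm pt})=\F[w]$. When $t$ crosses one critical value, the relative cohomology of the sets $X(t,K)$ is the direct sum of the critical groups at that value \cite{Ch}. The same holds for $Y(t,K)$, and equivariantly with one summand for each $\sg$-orbit. These decompositions are compatible with restriction to the fixed set.

\head{Definition 2.1.} {\it The iterate $x_j^m$ is {\rm visible} if $x_j$ is symmetric, $m$ is odd, and the critical group of $f|_{P(E_K^{\rm odd})}$ at $[x_j^m]$ is nonzero.}
\medskip

The next lemma adapts the argument of Gromoll and Meyer \cite{GM}. It shows in particular that visibility does not depend on $K$.

\head{Lemma 2.3.} {\it Let $g=\gcd(m,D)$.

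(i) The dimension of $C^*(x_j^m)$ is finite and depends only on $(j,g)$. This group vanishes outside the degrees from $\ind(x_j^m)$ to $\ind(x_j^m)+\nu_{L_0}(x_j^m)-1$.

(ii) Whether $x_j^m$ is visible depends only on $(j,g)$.

(iii) If $x_j^m$ is visible, then $C_\sg^*(x_j^m)$ contains a non-torsion class. The least degree of such a class is $\ind(x_j^m)+\kappa(j,g)$, where $\kappa(j,g)$ depends only on $(j,g)$.}
\medskip

{\bf Proof.} Put $y_m(s)=x_j(ma_js)$ and $Z_m=\ker(A-ma_jH''(y_m))$. Then $y_m\in Z_m$, and evaluation at $0$ identifies $Z_m$ with $L_0\cap\ker(M_j^m-I)$. The map $Ry(s)=y(ms/g)$ is an isometric embedding of $E$, and
\begin{equation}\label{iter}
\Phi_{mt/g}(Ry)=\frac mg\,\Phi_t(y),\qquad \nabla\Phi_{mt/g}(Ry)=\frac mg\,R\,\nabla\Phi_t(y).
\end{equation}
The choice of $D$ gives $\ker(M_j^m-I)=\ker(M_j^g-I)$. Hence $RZ_g=Z_m$.

Let $\Pi$ be the projection onto the modes $|k|\le\Lm ga_j$. Every $\xi\in Z_g$ satisfies $\|A\xi\|\le\Lm ga_j\|\xi\|$, so $\Pi$ is injective on $Z_g$. Put $W=\Pi Z_g$ and $v_0=\Pi y_g$. Then $W^\perp$ is a complement of $Z_g$, $(RW)^\perp$ is a complement of $Z_m$, and $RW\subset E_K$.

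By the implicit function theorem, for $(t,v)\in\R\times W$ near $(ga_j,v_0)$ there is a unique $y(t,v)\in v+W^\perp$, $W^{1,2}$-close to $y_g$, with $\nabla\Phi_t(y(t,v))\in W$. The equation $\Phi_t(y(t,v))=0$ defines a germ $t=\varphi(v)$. We restrict it to the hyperplane $(v,v_0)=\|v_0\|^2$ of $W$. This germ depends only on $(j,g)$. By (\ref{iter}) and uniqueness, the same construction at $y_m$, with $RW$ in place of $W$, gives $\frac mg\varphi$.

Use the affine chart $(z,Rv_0)=\|v_0\|^2$ of $P(E_K)$ and project it orthogonally to $RW$. The Hessian of $f$ along the fibre through $[x_j^m]$ is nondegenerate and has index $\ind(x_j^m)$. The critical value of $f$ on the fibre over $Rv$ is $\frac mg\varphi(v)$. The splitting lemma \cite{GM,Ch}, with $v$ as a parameter, gives continuous local coordinates in which
\begin{equation}\label{normal}
f=\frac mg\,\varphi(v)+|z_+|^2-|z_-|^2,\qquad z_-\in\R^{\ind(x_j^m)} .
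\end{equation}
The critical point is isolated, so (i) follows from the shifting theorem.

Let $x_j$ be symmetric and $m$ odd. Then $m/g$ is odd, so $R$ commutes with $\sg$. The space $W$ is $\sg$-invariant, and the involution acts on the chart as the isometry $-\sg$. The coordinates in (\ref{normal}) can therefore be chosen equivariant, and the action on $v$ depends only on $(j,g)$. Restricting (\ref{normal}) to the fixed set gives (ii). By the Thom isomorphism, $C_\sg^*(x_j^m)$ is the equivariant critical group of $\varphi$ shifted by $\ind(x_j^m)$. If $x_j^m$ is visible, this module has positive rank by the localization theorem \cite{Br}. This proves (iii).\hb

\section{The cohomological index and the excess of the sublevel sets}

\head{Definition 3.1.} {\it Let $X$ be a compact submanifold with boundary, of codimension zero, in a real projective space $P$. Let $u\in H^1(P)$ be the class of the tautological line bundle. The {\rm index} $\iota(X)$ is the least $k\ge0$ with $u^k|_X=0$. The {\rm excess} of $X$ is $\beta(X)=\dim H^*(X)-\iota(X)$.}

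\head{Lemma 3.1.} {\it (i) If $X^c$ is the closure of $P\setminus X$, then $\iota(X^c)=\dim P+1-\iota(X)$ and $\beta(X^c)=\beta(X)$.

(ii) When $t$ crosses one critical value, each of $\iota(X(t,K))$ and $\iota(Y(t,K))$ increases by $0$ or $1$.

(iii) There is a visible iterate.}
\medskip

{\bf Proof.} (i) The map $H^*(P,X)\to H^*(P)$ has rank $\dim P+1-\iota(X)$, and its kernel has dimension $\beta(X)$. Poincar\'e--Lefschetz duality identifies it with $H_*(X^c)\to H_*(P)$.

(ii) Let $X^-\subset X^+$ be the sets just below and just above the critical value. The class $u$ vanishes near each critical point, so it annihilates $H^*(X^+,X^-)$. If $u^k|_{X^-}=0$, then $u^k|_{X^+}$ comes from a relative class, and hence $u^{k+1}|_{X^+}=0$. The proof for $Y$ is the same.

(iii) Fix a large $K$ and compare $H$ with multiples of $|x|^2$. For small $t$ the function $F_t$ is positive on the nonzero vectors with modes $k\ge1$. For large $t$ it is negative on those with modes $k\le1$. So $\iota(Y(t,K))$ is not constant, and some critical group of $f|_{P(E_K^{\rm odd})}$ is nonzero.\hb

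We now show that the excess is bounded. For related bounds in Floer theory and for generating functions see \cite{GS,KS,Al}. We give a direct proof in our setting.

For a regular Hamiltonian $G$ put
$$\mathcal M(G)=H^*_{\{\pm1\}}\big(E_K,\{F_G<0\}\big),$$
the Borel cohomology for the antipodal action. It is a finitely generated $\F[u]$-module, and we ignore shifts of its grading. With $X=\{[z]\mid F_G(z)\le0\}$, the sequence of the pair gives an exact sequence
\begin{equation}\label{tors}
0\to{\rm coker}\big(\F[u]\to H^*(X)\big)\to\mathcal M(G)\to u^{\iota(X)}\F[u]\to0 .
\end{equation}
So $\mathcal M(G)$ has rank one, and its torsion submodule has dimension $\beta(X)$. If $G$ is quadratic, $\mathcal M(G)$ is free. For $G\le\tilde G$ there is a restriction map $\mathcal M(\tilde G)\to\mathcal M(G)$. We use two further properties.

\smallskip
{\it Homotopy.} If $G_\lm\le\tilde G_\lm$ are continuous families of regular Hamiltonians, then the maps $\mathcal M(\tilde G_\lm)\to\mathcal M(G_\lm)$ are all isomorphic. Indeed, the reduced functions vary continuously in $C^1$ on the unit sphere and have $0$ as a regular value there. So for small $\var>0$ and $\lm$ near $\lm_0$, the inclusion $\{F_{G_{\lm_0}}<-\var\|z\|^2\}\subset\{F_{G_\lm}<0\}$ is an equivariant homotopy equivalence. The same holds for $\tilde G_\lm$, and these inclusions commute with restriction.

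\smallskip
{\it Sums.} On a product space $F_{G\oplus\tilde G}(z,\tilde z)=F_G(z)+F_{\tilde G}(\tilde z)$. The set where this sum is negative is contained in the union of the open sets $\{F_G(z)<0\}$ and $\{F_{\tilde G}(\tilde z)<0\}$, and contains their intersection. Over each of the two sets the inclusion is a homotopy equivalence, as one sees by contracting the other variable to $0$. By the Mayer--Vietoris sequence, $\mathcal M(G\oplus\tilde G)$ is naturally the Borel cohomology of the product of the two pairs. The K\"unneth sequence over the principal ideal domain $\F[u]$ (see \cite{AP}) then gives an injection
\begin{equation}\label{kun}
\mathcal M(G)\otimes_{\F[u]}\mathcal M(\tilde G)\hookrightarrow\mathcal M(G\oplus\tilde G).
\end{equation}

For autonomous $G_1,G_2,G_3$, let $G_1*G_2*G_3$ be the Hamiltonian equal to $3G_i$ on the $i$-th third of $[0,\pi]$. Its time-$\pi$ map is the composition of those of the $G_i$. Let $Q(x)=|x|^2$, whose time-$\pi$ map is the identity. In the next two lemmas $K$ is any integer larger than the Lipschitz constants of the gradients of the Hamiltonians used in the proof.

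\head{Lemma 3.2.} {\it Let $G=G_1*G_2*G_3$ be regular on $\R^{2d}$, with $G_i=0$ for some $i\in\{1,3\}$. Let $\tilde G$ be obtained by replacing this $G_i$ with $kQ$, $k\in\N$. Then $\mathcal M(\tilde G)\to\mathcal M(G)$ is $u^{2dk}$ times an isomorphism.}
\medskip

{\bf Proof.} We take $i=3$; the other case is identical. Put $B=0*\frac14Q*0$ and $\tilde B=0*\frac14Q*kQ$. They are homotopic through regular Hamiltonians to $\frac14Q$ and $(k+\frac14)Q$. Hence $F_{\tilde B}\le F_B$ are nondegenerate quadratic forms whose indices differ by $2dk$.

On $\R^{2d}\times\R^{2d}$ let $Q_\lm(x,x')=|x\cos\lm+x'\sin\lm|^2$. Its time-$\pi$ map is the identity. So
$$G\oplus B\ \le\ (G\oplus B)+0*0*kQ_\lm,\qquad 0\le\lm\le\pi/2,$$
is a homotopy of pairs of regular Hamiltonians. At $\lm=0$ the larger one is $\tilde G\oplus B$. By the Thom isomorphism, the restriction map is then isomorphic to $\mathcal M(\tilde G)\to\mathcal M(G)$.

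At $\lm=\pi/2$ the larger one is $G\oplus\tilde B$. Choose maximal negative subspaces $U\subset\tilde U$ of $F_B$ and $F_{\tilde B}$. Their Thom isomorphisms identify both modules with $\mathcal M(G)$. The restriction map becomes multiplication by the Euler class $u^{2dk}$ of $\tilde U/U$.\hb

\head{Lemma 3.3.} {\it Fix $c_0>0$ with $c_0H\ge4Q$. If $t>0$ and $t+c$ are regular and $c\ge c_0$, then $\mathcal M((t+c)H)\to\mathcal M(tH)$ vanishes on the torsion submodule.}
\medskip

{\bf Proof.} We use repeatedly that the time-$\pi$ map of $\alpha(s)G(x)$ depends only on the mean of $\alpha$.

\head{Step 1.} {\it $u^{8n}$ annihilates the torsion of $\mathcal M(tH)$.}

Let $\phi$ be the time-$\pi$ map of $tH$. The Hamiltonian $G_t=tH\oplus(-tH)$ on $\R^{4n}$ is regular, and its time-$\pi$ map is $\phi\times\phi^{-1}$. Since $N\phi=\phi^{-1}N$, this map preserves the Lagrangian subspace $\Delta=\{(x,Nx)\}$.

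Every unitary map is the time-$\pi$ map of a Hermitian form $B$ with $0\le B\le Q$. Choose such forms $B_1,B_2$ on $\R^{4n}$ whose maps send $L_0\times L_0$ to $\Delta$, and $\Delta$ to $L_1\times L_1$. Then $B_1*G_{t'}*B_2$ is regular for {\it every} $t'\in[0,t]$, and it is quadratic for $t'=0$. Hence $\mathcal M(B_1*G_t*B_2)$ is free. The composition
$$\mathcal M(Q*G_t*Q)\to\mathcal M(B_1*G_t*B_2)\to\mathcal M(0*G_t*0)\cong\mathcal M(G_t)$$
therefore vanishes on torsion. By two applications of Lemma 3.2 with $d=2n$, it is $u^{8n}$ times an isomorphism. So $u^{8n}$ annihilates the torsion of $\mathcal M(G_t)$. Since $\mathcal M(-tH)$ has a free summand, (\ref{kun}) embeds $\mathcal M(tH)$ in $\mathcal M(G_t)$. This proves Step 1.

\head{Step 2.} By homotopy, the map in the lemma is isomorphic to the composition
$$\mathcal M(0*tH*cH)\to\mathcal M(0*tH*4Q)\to\mathcal M(0*tH*0).$$
By Lemma 3.2 the second arrow is $u^{8n}$ times an isomorphism. By Step 1 it vanishes on torsion.\hb

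For $c\le c_0+1$, all the Lipschitz constants in this proof are bounded by a constant times $1+t$. So we can fix $K_0\in\N$ such that every $K\ge K_0t$ is allowed when $t\ge1$. Put
$$K(t)=2^lK_0\quad\mbox{for}\ 2^{l-1}\le t<2^l,\qquad X_t=X(t,K(t)),\qquad Y_t=Y(t,K(t)).$$
Then $K(2t)=2K(t)$, and (\ref{fix}) becomes $X_t^\sg=X_{t/2}\sqcup Y_t$ for $t\ge2$.

\head{Theorem 3.1.} {\it There is a constant $\beta_0$ such that $\beta(X_t)\le\beta_0$ for all regular $t\ge t_0:=c_0+2$.}
\medskip

{\bf Proof.} Take $K=K(t)$ and a regular $t'$ with $c_0\le t-t'\le c_0+1$. By (\ref{tors}) and Lemma 3.3, $\beta(X_t)$ is at most the dimension of the kernel of $\mathcal M(tH)\to\mathcal M(t'H)$. The exact sequence of a triple gives
$$\beta(X_t)\le\dim H^*\big(X(t,K),X(t',K)\big).$$
The number of critical points with values in $[t',t]$ is bounded independently of $t$. By Lemma 2.3(i), so are the dimensions of their critical groups.\hb

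\section{The equality case of the Smith inequality}

We recall the following facts about an involution $\sg$ of a compact manifold $X$ with boundary (see \cite{Br,AP}). One has $\dim H^*(X^\sg)\le\dim H^*(X)$. If equality holds, then $H^*_\sg(X)\to H^*_\sg(X^\sg)$ is injective. In general, and also for pairs, the kernel of this restriction map is the $\F[w]$-torsion.

\head{Proposition 4.1.} {\it For every regular $t\ge2$,}
\begin{equation}\label{smith}
\beta(X_t)\ \ge\ \beta(X_{t/2})+\beta(Y_t)+\big|\iota(X_t)-\iota(X_{t/2})-\iota(Y_t)\big| .
\end{equation}

{\bf Proof.} The Smith inequality for $X_t$ is
$$\beta(X_t)+\iota(X_t)\ge\beta(X_{t/2})+\iota(X_{t/2})+\beta(Y_t)+\iota(Y_t).$$
Apply it also to $X_t^c$, whose fixed set is $X_{t/2}^c\sqcup Y_t^c$. By Lemma 3.1(i) and $\dim E_K=\dim E_K^{\rm ev}+\dim E_K^{\rm odd}$, we get the same inequality with each $\iota$ replaced by $-\iota$.\hb

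\head{Definition 4.1.} {\it A regular $t>2t_0$ is {\rm good} if $\beta(X_t)=\beta(X_{t/2})$, and {\rm bad} otherwise.}
\medskip

For good $t$, (\ref{smith}) gives
\begin{equation}\label{good}
\beta(Y_t)=0,\qquad \iota(X_t)=\iota(X_{t/2})+\iota(Y_t).
\end{equation}
The Smith inequality for $X_t$ is then an equality, so
\begin{equation}\label{inj}
H^*_\sg(X_t)\to H^*_\sg(X_t^\sg)\quad\mbox{is injective}.
\end{equation}

\head{Lemma 4.1.} {\it For every $\ell>0$, the $\ell$-neighbourhood of the set $\mathcal B$ of bad values has density zero.}
\medskip

{\bf Proof.} By Proposition 4.1 and Theorem 3.1, for every $T>2t_0$,
$$\int_{\mathcal B\cap[2t_0,T]}\frac{dt}t\le\int_{2t_0}^T\big(\beta(X_t)-\beta(X_{t/2})\big)\frac{dt}t\le\beta_0\log2 .$$
Hence $\mathcal B$ has density zero.

The points of $S$ and the powers of $2$ cut $(2t_0,+\infty)$ into intervals, on each of which $\beta(X_t)$ and $\beta(X_{t/2})$ are constant. The $\ell$-neighbourhood of the powers of $2$ has density zero. Fix a small $\delta>0$. Passing to the $\ell$-neighbourhood multiplies the length of an interval of length at least $\delta$ by at most $1+2\ell/\delta$. So the bad intervals of this kind contribute density zero.

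Consider an interval of length less than $\delta$ with endpoints $ka_i$ and $k'a_j$. If $\delta$ is small, $a_i/a_j$ must be irrational. By Weyl's equidistribution theorem there are at most $C\delta T+o(T)$ such intervals in $[0,T]$, with $C$ independent of $\delta$. They contribute upper density at most $C\delta(2\ell+\delta)$. Now let $\delta\to0$.\hb

For $t\in S$ we write $t-0$ and $t+0$ for regular values just below and just above $t$. The {\it jump} of a function at $t$ is its value at $t+0$ minus its value at $t-0$. The critical group of a degenerate orbit may occupy many degrees. The following theorem determines the degree in which the index jumps.

\head{Theorem 4.1.} {\it Suppose that $t\in S$ is not a power of $2$ and that $t\pm0$ are good.

(i) The jump of $\iota(Y_t)$ at $t$ equals the number of visible critical points with value $t$.

(ii) If $t=ma_j$ and $x_j^m$ is visible, then}
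\begin{equation}\label{deg}
\iota(X_{t-0})=\ind(x_j^m)+\kappa(j,\gcd(m,D)).
\end{equation}

{\bf Proof.} Write $X^\pm=X_{t\pm0}$, $Y^\pm=Y_{t\pm0}$ and $\hat X^\pm=X_{(t\pm0)/2}$. By (\ref{good}), $H^*(Y^\pm)$ is spanned by powers of $u$. So $H^*(Y^+)\to H^*(Y^-)$ is onto, and
$$\dim H^*(Y^+,Y^-)=\iota(Y^+)-\iota(Y^-)\le1 .$$
This proves (i).

For (ii) put $b=\iota(\hat X^-)$ and $c=\iota(Y^-)$. By (i), $\iota(Y^+)=c+1$, and $[x_j^m]$ is the only visible point with value $t$. By (\ref{good}) and Lemma 3.1(ii),
$$\iota(X^-)=b+c,\qquad \iota(X^+)=b+c+1,\qquad \iota(\hat X^+)=b .$$
The module $H^*_\sg(Y^+,Y^-)$ is free over $\F[w]$ on one generator $e$ of degree $c$, which maps to $u^c\in H^*(Y^+)$. By Lemma 2.3(iii) we must show that $b+c$ is the least degree of a non-torsion class in $C^*_\sg(x_j^m)$.

The linear maps $\sg$ and $-\sg$ give two lifts of the involution to the tautological line bundle. Their equivariant Stiefel--Whitney classes $u_+,u_-\in H^1_\sg(P(E_K))$ both reduce to $u$ in ordinary cohomology. The pair $(u_+,u_-)$ restricts to $(u,u+w)$ on $P(E_K^{\rm ev})$ and to $(u+w,u)$ on $P(E_K^{\rm odd})$. Hence $\chi=u_+^bu_-^c$ satisfies
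\begin{equation}\label{chi}
\chi|_{\hat X^+}=0,\qquad \chi|_{Y^-}=0,\qquad \chi|_{Y^+}=w^bu^c\ne0 .
\end{equation}

By (\ref{inj}), $\chi$ vanishes on $X^-$. So $\chi|_{X^+}$ is the image of a class in $H_\sg^{b+c}(X^+,X^-)$, whose restriction to $(Y^+,Y^-)$ is nonzero by (\ref{chi}). All summands other than $C^*_\sg(x_j^m)$ restrict to zero there. Thus $C_\sg^{b+c}(x_j^m)$ contains a non-torsion class.

Suppose that $C^*_\sg(x_j^m)$ contains a non-torsion class of smaller degree. Multiplying by a power of $w$, we get one of degree $b+c-1$. Call it $\zeta$ and regard it as a class of $(X^+,X^-)$. Its restriction to $(\hat X^+,\hat X^-)$ is zero, because $[x_j^m]\in P(E_K^{\rm odd})$. So its restriction to $(Y^+,Y^-)$ is nonzero. For degree reasons $b\ge1$ and this restriction is $w^{b-1}e$. By (\ref{chi}) and (\ref{inj}), the image of $w\zeta$ in $H^*_\sg(X^+)$ equals $\chi|_{X^+}$. Passing to ordinary cohomology gives $u^{b+c}|_{X^+}=0$. This contradicts $\iota(X^+)=b+c+1$.\hb

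\section{Proofs of Theorems 1.1--1.3 and of the corollaries}

{\bf Proof of Theorem 1.3.} By Lemma 3.1(iii) there is a visible iterate. Choose one with the least period. After renumbering it is $x=x_1^r$, with $r$ odd. Put $a=ra_1$.

Let $D_1$ be a common multiple of the integers $kD$ with $1\le k\le a/\min_ja_j$. Choose $\var>0$ so small that

(a) distinct points of $S\cap[-2a,2a]$ are more than $2\var$ apart;

(b) $(a_i\Z+a_j\Z)\cap(-2\var,2\var)=\{0\}$ whenever $a_i/a_j\in\Q$;

(c) $\var|\hat i(x_j)|<a_j$ for all $j$.

\noindent Let $\mathcal R$ be the set of $T>0$ for which there are $m_1,\dots,m_p\in D_1\N$ such that
\begin{equation}\label{rec}
|T-m_ja_j|<\var,\qquad 1\le j\le p,
\end{equation}
and such that $m=m_1$ satisfies the hypotheses of Lemma 2.2 for $x_1$ and $r$. These conditions hold when $T$ is large and the finitely many numbers $T/(D_1a_j)$ and $T\theta/a_1$, $\theta\in\Theta$, are close enough to integers. Here $\Theta$ is the set associated with $x_1$. The return times of a linear flow on a torus to a neighbourhood of its initial point have positive lower density. Hence so does $\mathcal R$.

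Fix $L\in\N$ so large that the $2a$-neighbourhood of $2^LS$ has upper density less than the lower density of $\mathcal R$. By Lemma 4.1 there are arbitrarily large $T\in\mathcal R$ for which the interval $\mathcal I=(T-2a,T+2a)$ contains no power of $2$ and is disjoint from
$$2^LS\cup\mathcal B\cup2\mathcal B\cup\dots\cup2^{L-1}\mathcal B .$$
Fix such a $T$. Then $K=K(t)$ and $\iota(X_{t/2^L})$ are constant on $\mathcal I$. Applying (\ref{good}) $L$ times, we obtain
\begin{equation}\label{sum}
\iota(X_t)={\rm const}+\sum_{l=0}^{L-1}\iota(Y_{t/2^l})\qquad\mbox{for all regular}\ t\in\mathcal I .
\end{equation}

Write ${\rm od}(m)$ for the largest odd divisor of $m$. Call $x_j^m$ {\it active} if $x_j^{{\rm od}(m)}$ is visible; in that case $x_j$ is symmetric. If $ma_j\in\mathcal I$, then $2^L$ does not divide $m$. So (\ref{sum}), Theorem 4.1(i) and Lemma 3.1(ii) give the following.

\head{Claim 5.1.} {\it At each $t\in S\cap\mathcal I$, the jump of $\iota(X_t)$ equals the number of active critical points with value $t$. This number is $0$ or $1$.}
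\medskip

Put $t_\pm=(m_1\pm r)a_1\in\mathcal I$. Since $\gcd(m_1\pm r,D)=\gcd(r,D)$, both $x_1^{m_1-r}$ and $x_1^{m_1+r}$ are visible by Lemma 2.3(ii).

\head{Claim 5.2.} {\it There are exactly $\vr(x)$ active critical points with values in $(t_-,t_+)$.}
\medskip

{\it Proof of Claim 5.2.} Apply (\ref{deg}) at $t_+$ and at $t_-$. The two terms $\kappa$ are equal. By (\ref{ind}) and (\ref{jump}),
$$\iota(X_{t_+-0})-\iota(X_{t_--0})=i_{L_0}(x_1^{m_1+r})-i_{L_0}(x_1^{m_1-r})=\vr(x)+1 .$$
By Claim 5.1 the jump at $t_-$ is $1$, and the remaining jumps count the active points in question.

\head{Claim 5.3.} {\it Every active critical point with value in $(t_-,t_+)$ has the form $[x_j^{m_j}]$.}
\medskip

{\it Proof of Claim 5.3.} Suppose that $[x_j^{m_j+k}]$ is such a point and $k\ne0$. By (\ref{rec}), $|k|a_j<a+2\var$. Since $a\in S$, (a) gives $|k|a_j\le a$. Hence $|k|D$ divides $m_j$, and
$$m_j+k=|k|(k'D\pm1)\qquad\mbox{for some}\ k'\in\N .$$
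As $D$ is even, it follows that ${\rm od}(m_j+k)\equiv\pm\,{\rm od}(|k|)$ modulo $D$. By Lemma 2.3(ii), $x_j^{{\rm od}(|k|)}$ is visible. The minimality of $a$ now forces $|k|a_j=a$. So $a_j/a_1\in\Q$, and $m_ja_j=m_1a_1$ by (\ref{rec}) and (b). Then $(m_j+k)a_j$ equals $t_+$ or $t_-$, a contradiction.
\medskip

By Claims 5.1--5.3 there are $\vr(x)$ symmetric orbits $x_j$ whose values $m_ja_j$ are pairwise different. By (\ref{rec}) and (b) their periods are pairwise incommensurable. This proves (i), and also $\vr(x)\ge0$.

If $x_j$ is symmetric and nondegenerate, its odd iterates are nondegenerate critical points of $f$, and hence of $f|_{P(E_K^{\rm odd})}$. They are all visible, so $x_j^{m_j}$ is active. Its value lies in $(t_-,t_+)$, since $2\var<a$. Thus (ii) follows from Claim 5.2.

It remains to prove $\vr(x)\le n$, and we may assume $\vr(x)\ge1$. Let $t$ be one of the jump values in $(t_-,t_+)$ and put $k=\iota(X_{t-0})$. Then $H^k(X_{t+0},X_{t-0})\ne0$. By Claim 5.3, (\ref{rec}) and (b), all critical points with value $t$ have the form $[x_j^{m_j}]$. So $C^k(x_j^{m_j})\ne0$ for some $j$ with $m_ja_j=t$. Put $\lm_j=\hat i(x_j)/(2a_j)$. Lemma 2.3(i), (\ref{ind}) and Lemma 2.1(iii) give
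$$\lm_jt-n\le k-n(K+1)\le\lm_jt-1 .$$
Apply this to the first and to the last jump, with indices $j$ and $j'$. The two values of $k$ differ by $\vr(x)-1$, which does not depend on $T$. For large $T$ this forces $\lm_j=\lm_{j'}$. Then (c) gives
$$\vr(x)-1\le n-1+2\var|\lm_j|<n .$$
This proves (iii).\hb

{\bf Proof of Theorem 1.1 and Corollary 1.1.} We may assume $\Jb<+\infty$. Prime orbits with different periods are geometrically distinct. Both statements therefore follow from Theorem 1.3(i) and (\ref{rhoi}).\hb

{\bf Proof of Theorem 1.2.} If $\Jb<+\infty$, then either hypothesis contradicts parts (ii) and (iii) of Theorem 1.3.\hb

{\bf Proof of Corollary 1.2.} Let $\Sg_0$ be the level $\frac12|p|^2+V(q)=h$. It is connected, because $\{V\le h\}$ is star-shaped. Consider the Liouville fields $Z_\lm=(1-\lm)p\,\partial_p+\lm q\,\partial_q$. On $\Sg_0$ the derivative of the energy along $Z_\lm$ is
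$$2(1-\lm)(h-V(q))+\lm V'(q)\cdot q,$$
which is positive for some small $\lm=\lm_0>0$. For $\lm_0\le\lm\le\frac12$ the forms $\om_0(Z_\lm,\cdot)$ are contact forms on the unit sphere. They are preserved by $-I$ and change sign under $N$, so Gray's isotopy commutes with both maps. Extend it along the Liouville flows. This gives an equivariant symplectic isotopy of $\R^{2n}\setminus\{0\}$ which carries $Z_{\lm_0}$ to the radial field $Z_{1/2}$, and hence carries $\Sg_0$ to some $\Sg\in\Hs$. Brake orbits correspond to brake orbits, and symmetric ones to symmetric ones.

For $\om\ne1$, the $\om$-nullity of a periodic orbit depends only on its linearized Poincar\'e map. By homotopy invariance, $i_\om$ is therefore unchanged by the isotopy and by a change of the defining Hamiltonian. So $\vr$ can be computed from the last expression in (\ref{rho}) for the system (\ref{mech}).

Let $(\tau,q)$ be a symmetric brake orbit. Then $V''(q(t))$ has period $\tau/2$. For $|\om|=1$, let $\mu(\om)$ be the Morse index of the Hermitian form
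$$\int_0^{\tau/2}\big(|\dot\xi|^2-V''(q)\xi\cdot\bar\xi\big)dt,\qquad \xi\in W^{1,2}([0,\tau/2],\C^n),\quad \xi(\tau/2)=\om\xi(0).$$
By the index theorem for second order systems and Bott's formula \cite[Sections 7.3 and 9.2]{Long}, the $\om^2$-index of the orbit is $\mu(\om)+\mu(-\om)$.

Constant functions give $\mu(1)\ge k$, so $\mu(\om)\ge k$ for $\om$ near $1$. The Jacobi field $\xi=\dot q$ vanishes at $0$ and $\tau/2$. It thus satisfies every boundary condition, and the form vanishes on it. If $\mu(-\om)=0$, then $\xi$ lies in the kernel of the form, and so $\ddot q(\tau/2)=-\om\ddot q(0)$. Since $\ddot q(\tau/2)=-\ddot q(0)\ne0$, this is possible only for $\om=1$.

Hence $\mu(\om)+\mu(-\om)\ge k+1$ for all $\om\ne1$ near $1$. So $\vr\ge k$ for every symmetric brake orbit, and Theorem 1.1 applies.\hb

\end{document}
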